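\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\fL}{\mathfrak{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bT}{\mathbb{T}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\AlgLat}{Alg\,Lat}

\begin{document}

\title[Hyperreflexivity of Weighted Graph Algebras]{Reflexivity and Hyperreflexivity of Weighted Shift Directed Graph Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the invariant subspaces of the algebras $\fL(G,\lambda)$ generated by the weighted creation operators of a directed graph~$G$. The countable graphs for which all of these algebras are reflexive are determined, and non-reflexive examples are obtained on every other graph. The main result characterizes the finite graphs for which $\fL(G,\lambda)$ is hyperreflexive whenever the edge weights depend only on path length and are bounded above and below: the number of paths ending at each vertex must either be finite or grow exponentially. In particular, the Davidson--Pitts distance estimate holds for all such weights in $n\ge2$ noncommuting variables. In one variable it fails for the Dirichlet shift, and it can fail in every finite multiplicity.
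\end{abstract}
\maketitle

\section{Introduction}

A basic question about a non-selfadjoint operator algebra is whether it is reflexive, that is, determined by its invariant subspaces. The quantitative form of the question goes back to Arveson's distance formula~\cite{arveson} and asks whether the algebra is hyperreflexive, so that its invariant subspaces control the distance to it. For the algebras of unweighted creation operators there is a well developed theory. Hyperreflexivity was proved by Davidson for the analytic Toeplitz algebra~\cite{davidson}, by Davidson and Pitts for its noncommutative analogues~\cite{davidsonpitts}, and by Ja\"eck and Power for the free semigroupoid algebras of finite graphs~\cite{jaeckpower}; see also~\cite{bercovici,fullerkennedy,kribspower}.

Much less is known in the presence of weights. Kribs, Levene and Power~\cite{klp} introduced the algebras $\fL(G,\lambda)$ and computed their commutants. They left open the problems of finding a large class of reflexive algebras among them, and of constructing a noncommutative one which is not reflexive. In this paper we solve both problems, and go on to determine the finite graphs for which the distance estimate survives every radial change of weight that is bounded above and below.

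Section~2 fixes notation. In Section~3 we show, for arbitrary graphs and weights, that the only obstruction to reflexivity is a vertex which receives loops and no other edges, and that such a vertex always destroys reflexivity for suitable weights. In Section~4 we prove that $\fL(G,\lambda)$, together with all of its weak*-closed subspaces, is hyperreflexive when $G$ is finite, the number of paths ending at each vertex is finite or grows exponentially, and $\lambda$ is radial and bounded above and below. No monotonicity, convexity or positivity condition is placed on the weights. In Section~5 we show that the condition on the graph is necessary, which gives the main result, Theorem~\ref{thm:main}.

The examples show a sharp difference between one variable and several. The Bergman, Hardy, Dirichlet and Sobolev weights all give hyperreflexive algebras on the single vertex graph with $n\ge2$ loops, whereas the classical Dirichlet shift is not hyperreflexive. There is even a unilateral shift, with weights tending to~$1$, no finite multiple of which is hyperreflexive. For $n\geq2$ loops and monotone radial weights, reflexivity and hyperreflexivity are equivalent, and hold exactly when the weights do not tend to zero.

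The closest earlier work on weighted Fock spaces is that of Kribs~\cite{kribs04}, who proved reflexivity for single vertex graphs when the adjoint algebra has an open set of eigenvalues. The distance estimates of~\cite{davidsonpitts,bercovici} for the unweighted algebras rest on moving a vector functional arbitrarily far out in the Fock space at no cost in norm. This is already impossible for Dirichlet weights, where the norm and the essential norm are inequivalent on the algebra. We keep their idea of comparing a functional with an orthogonal copy of itself, but move vectors through only a bounded number of levels. The room for doing so comes from a count: a single vector needs at most one wandering generator in each degree, while the graph supplies exponentially many.

\section{Weighted Fock Spaces}

We use the conventions of~\cite{klp}. Let $G$ be a countable directed graph, and let $G^+$ be its set of finite paths, including the vertices. A path $v$ has length $|v|$, source $s(v)$ and range $r(v)$. The product $wv$ is defined when $s(w)=r(v)$, and $v$ is then a \emph{right factor} of $wv$. A vertex $x$ \emph{can be reached from} $z$ if some path, possibly of length~$0$, has source $z$ and range~$x$. A \emph{closed path} is a path of positive length whose source and range agree, and a \emph{cycle} is a closed path whose edges have distinct ranges.

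A left weight has the form $\lambda(v,w)=\alpha(wv)/\alpha(v)$, where $\alpha\colon G^+\to(0,\infty)$ equals $1$ on the vertices. All weights are assumed to be \emph{left-bounded}, meaning that $\sup_v\lambda(v,e)<\infty$ for each edge~$e$. We realize the Fock space as the Hilbert space $\cH$ of formal series
\[
\xi=\sum_{v\in G^+}\hat\xi(v)\,v,\qquad \|\xi\|^2=\sum_{v\in G^+}\alpha(v)^2|\hat\xi(v)|^2<\infty .
\]
The weighted creation operator $L_w$ is then left multiplication by $w$, undefined products being zero. The algebra $\fL=\fL(G,\lambda)$ is the closed span of these operators in the weak operator topology (WOT). For a vertex $x$, the operator $P_x=L_x$ is the projection onto the closed span of the paths with range~$x$.

Write $[\xi]$ for the closure of $\fL\xi$. If $v$ is a path, then $[v]$ is the closed span of the paths $wv$, and we call it a \emph{cone}. Two cones $[v]$ and $[v']$ are orthogonal unless one of $v,v'$ is a right factor of the other.

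\begin{defn}
A weight is \emph{radial} if $\alpha(v)=\beta_{|v|}$, where $\beta_0=1$ and the sequence $\mu_k=\beta_{k+1}/\beta_k$ is bounded. A radial weight is \emph{bounded below} if $\inf_k\mu_k>0$.
\end{defn}

For a single loop, $\cH$ is the weighted Hardy space $H^2(\beta)$ and $\fL$ is generated by the unilateral shift with weights $\mu_k$; see~\cite{shields}.

For a linear subspace $\cS\subseteq\cB(\cH)$ and $X\in\cB(\cH)$, let
\[
\delta_\cS(X)=\sup_{\|\xi\|\le1}\dist(X\xi,\cS\xi)
=\sup\{|\langle X\xi,\eta\rangle|:\|\xi\|,\|\eta\|\le1,\ \eta\perp\cS\xi\}.
\]
This is a seminorm dominated by $\dist(\cdot,\cS)$, and $\cS$ is \emph{hyperreflexive} if the two are equivalent. The kernel of $\delta_\fL$ is the algebra $\AlgLat\fL$ of operators leaving every invariant subspace of $\fL$ invariant, and $\fL$ is \emph{reflexive} if $\AlgLat\fL=\fL$.

We need a variant of the averaging argument in~\cite[Section~3]{klp}. Let $\nu(v)$ be the vector recording how often each edge occurs in $v$. For $\gamma$ in the compact group $\bT^{E(G)}$, define a unitary by $U_\gamma v=\gamma^{\nu(v)}v$, so that $U_\gamma L_wU_\gamma^*=\gamma^{\nu(w)}L_w$. For each finitely supported integer vector $\nu$, let
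\[
X_\nu=\int\gamma^{-\nu}\,U_\gamma XU_\gamma^*\,d\gamma .
\]

\begin{lem}\label{lem:fourier}
Every $X\in\cB(\cH)$ lies in the weak*-closed span of the operators $X_\nu P_x$. We have $X\in\fL$ if and only if there is a formal series $f$ with $Xv=fv$ for all $v\in G^+$. Moreover, $\fL$ is the weak*-closed span of the $L_w$.
\end{lem}

\begin{proof}
If a weak*-continuous functional $\varphi$ annihilates every $X_\nu P_x$, then the continuous function $\gamma\mapsto\varphi(U_\gamma XU_\gamma^*)$ has vanishing Fourier coefficients, so $\varphi(X)=0$. The existence of $f$ amounts to the relations
\begin{equation}\label{eq:relations}
\widehat{Xv}(u)=0\ \text{ if }u\notin[v],\qquad
\widehat{Xv}(wv)=\widehat{Xv'}(wv')\ \text{ if }r(v)=r(v')=s(w).
\end{equation}
These hold for each $L_w$ and pass to WOT limits. Conversely, if they hold then $X_\nu P_x$ is the finite sum of the operators $\hat f(w)L_w$ with $s(w)=x$ and $\nu(w)=\nu$.
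\end{proof}

\section{Reflexivity}

\begin{defn}
A vertex $x$ is a \emph{loop source} if it receives at least one edge, and every edge that it receives is a loop. For such a vertex we put
\[
K_x=\bigcap\{[\xi]:\xi\in\cH,\ \hat\xi(x)\ne0\}.
\]
\end{defn}

Observe that the operator $\xi\mapsto\hat\xi(x)g$ lies in $\AlgLat\fL$ precisely when $g\in K_x$. If $g\neq0$ it does not lie in $\fL$, by~\eqref{eq:relations}, since it annihilates the loops at $x$ but not~$x$.

\begin{thm}\label{thm:reflexive}
Let $\lambda$ be any left-bounded weight on a countable graph~$G$.
\begin{enumerate}
\item Suppose that each loop source $x$ carries a loop $e$ such that
\[
\liminf_{k\to\infty}\alpha(we^k)^{1/k}>0\quad\text{whenever }s(w)=x.
\]
Then $\fL$ is reflexive. This is so, in particular, if $G$ has no loop source, or if the edge weights $\alpha(ev)/\alpha(v)$ have a positive lower bound.
\item Suppose that each loop source carries at least two loops. Then $\AlgLat\fL$ is the WOT-closed span of $\fL$ and the operators $\xi\mapsto\hat\xi(x)g$, where $x$ is a loop source and $g\in K_x$.
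\end{enumerate}
\end{thm}

\begin{proof}
If $X\in\AlgLat\fL$, then so is every $X_\nu P_x$. By Lemma~\ref{lem:fourier} we may therefore assume that $X=X_\nu P_x$. For a path $v$ with range $x$ we have $Xv\in[v]$, so $Xv=f_vv$ for a unique finite linear combination $f_v$ of paths with source~$x$. If $f_v$ does not depend on $v$, then $X\in\fL$.

Suppose that $v,v'$ have range $x$ and orthogonal cones. Every vector in $[v+v']$ has equal coefficients at $wv$ and $wv'$. Applying this to $X(v+v')$ gives $f_v=f_{v'}$.

If $x$ receives no edge there is nothing to prove. Suppose that $x$ receives an edge $e$ which is not a loop. Paths with different sources have orthogonal cones, so $f_x=f_e$, and each $f_v$ is equal to one of these two. Thus $X\in\fL$.

Suppose that $x$ is a loop source with at least two loops. The paths of positive length with range $x$ are words in the loops, and words with different rightmost letters have orthogonal cones. Hence $f_v$ is the same for all $v\ne x$. After subtracting an element of $\fL$, we are left with an operator $\xi\mapsto\hat\xi(x)g$ in $\AlgLat\fL$. This proves~(2).

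For (1), it remains to show that $f_{e^{i+1}}=f_{e^i}$ for $i\ge0$, where $e$ is the given loop and $e^0=x$. Let $w$ be a path with source $x$ of which $e$ is not a right factor. For small $|t|$, the functional $\phi(\xi)=\sum_jt^j\hat\xi(we^j)$ is bounded and annihilates $[e^{i+1}-te^i]$. Hence
\[
0=\phi\big(X(e^{i+1}-te^i)\big)=t^{i+1}\sum_{j\ge0}t^j\big(\hat f_{e^{i+1}}(we^j)-\hat f_{e^i}(we^j)\big).
\]
Every path with source $x$ has the form $we^j$, so the result follows.
\end{proof}

To obtain non-reflexive algebras we use a lemma about sequences.

\begin{lem}\label{lem:inequality}
Suppose that $\mu_k$ is nonincreasing and tends to $0$. Let $a_m,c_k\ge0$ satisfy $\sum a_m^2\beta_m^{-2}<\infty$, $\sum c_k^2\beta_k^2<\infty$ and
\[
a_m\le\sum_{k\ge1}c_ka_{m+k}\qquad(m\ge0).
\]
Then $a_m=0$ for all $m$.
\end{lem}

\begin{proof}
For $\rho>0$ let $\Sigma(\rho)$ be the sum of $c_k\rho^k$ over those $k\ge1$ with $\mu_{k-1}>\rho$. Since $\mu_{k-1}^k\le\beta_k$,
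\[
\int_0^\infty\Sigma(\rho)\,\frac{d\rho}\rho=\sum_{k\ge1}\frac{c_k\mu_{k-1}^k}{k}\le\sum_{k\ge1}\frac{c_k\beta_k}k<\infty .
\]
Thus there are arbitrarily small $\rho$ with $\Sigma(\rho)\le\frac12$. Fix one, and let $F=\sup_ma_m\rho^{-m}$. This is finite because $\beta_m^{1/m}\to0$.

If $\mu_{k-1}\le\rho$, then $\beta_{m+k}\le\rho^m\beta_k$. By the Cauchy--Schwarz inequality, these $k$ contribute at most $B\rho^m$ to $\sum_kc_ka_{m+k}$, where $B^2=\sum a_m^2\beta_m^{-2}\sum c_k^2\beta_k^2$. The other $k$ contribute at most $\frac12F\rho^m$. Hence $F\le B+\frac12F$, so $a_m\le2B\rho^m$. Letting $\rho\to0$ gives $a_m=0$ for $m\ge1$, and then $a_0=0$.
\end{proof}

\begin{thm}\label{thm:monotone}
Let $G$ be countable and let $\lambda$ be radial with $(\mu_k)$ monotone. Then $\fL(G,\lambda)$ fails to be reflexive if and only if $G$ has a loop source and $\mu_k\to0$. Consequently, $\fL(G,\lambda)$ is reflexive for every left-bounded weight if and only if $G$ has no loop source.
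\end{thm}

\begin{proof}
By Theorem~\ref{thm:reflexive}(1), it suffices to show that $x\in K_x$ when $x$ is a loop source and $\mu_k\to0$. Let $\hat\xi(x)=1$ and let $\phi$ be a bounded functional annihilating $[\xi]$. Write $P_x\xi=x-\sum_{k\ge1}h_k$, where $h_k$ is supported on words of length $k$ in the loops at $x$. Then $\phi(w)=\sum_k\phi(wh_k)$ for each word $w$ in these loops.

Let $c_k=\|h_k\|/\beta_k$ and $a_m^2=\sum_{|w|=m}|\phi(w)|^2$, the sum being over such words. We have
\[
|\phi(wh_k)|^2\le c_k^2\sum_{|u|=k}|\phi(wu)|^2,
\]
so Minkowski's inequality gives $a_m\le\sum_kc_ka_{m+k}$. By Lemma~\ref{lem:inequality}, $\phi(x)=0$. Hence $x\in[\xi]$.
\end{proof}

\begin{rem}
Theorem~\ref{thm:reflexive}(1) contains the reflexivity theorems of~\cite{kribspower} and~\cite{kribs04}. For the latter, a single eigenvalue with no zero coordinate already gives the required lower bound on~$\alpha$. The last step of its proof is the classical eigenvector argument~\cite{shields}. For a single loop, the non-reflexivity in Theorem~\ref{thm:monotone} follows from Yakubovich's unicellularity theorem~\cite{yakubovich}, which completed work of Domar~\cite{domar}. Lemma~\ref{lem:inequality} is a form of that phenomenon with an inequality in place of the convolution equation.
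\end{rem}

\section{Distance Estimates}

Throughout this section $G$ is finite and $\lambda$ is radial, with $\Lambda^{-1}\le\mu_k\le\Lambda$. The letter $C$ denotes constants depending only on $G$ and $\Lambda$. If $v,v'$ have the same range, then for every formal series $f$,
\begin{equation}\label{eq:compare}
\|fv\|\le\Lambda^{||v|-|v'||}\,\|fv'\|.
\end{equation}

Fix $X\in\cB(\cH)$ and put $\delta=\delta_\fL(X)$. A pair of vectors $(\xi,\eta)$ has \emph{size} $\|\xi\|\|\eta\|$, \emph{value} $\langle X\xi,\eta\rangle$, and \emph{functional} $A\mapsto\langle A\xi,\eta\rangle$ on $\fL$. For a finite family of pairs, these three quantities are defined by summation. If a single pair has functional zero, then the modulus of its value is at most $\delta$ times its size. Our task is to prove the same for families, up to a constant.

\begin{lem}\label{lem:sum}
Let $\xi_i,\eta_i\in M_i$, where the $M_i$ are finitely many mutually orthogonal invariant subspaces, and let $S$ be the size of this family. There is a single pair $(\xi,\eta)$ with the same size and functional, with $\xi$ in the span of the $\xi_i$, whose value differs from that of the family by at most $4\delta S$. In particular, if the functional of the family is zero, then its value has modulus at most $5\delta S$.
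\end{lem}

\begin{proof}
Discard pairs of size zero and rescale the others so that $\|\xi_i\|=\|\eta_i\|$. The vectors $\xi=\sum\xi_i$ and $\eta=\sum\eta_i$ give the right size and functional. If $I$ is a uniformly random set of indices, then
\[
\sum_{i\ne j}\langle X\xi_i,\eta_j\rangle=4\,\mathbb E\Big\langle X\sum_{i\in I}\xi_i,\sum_{j\notin I}\eta_j\Big\rangle .
\]
Each pair on the right has functional zero and size at most $S$.
\end{proof}

\begin{defn}
A vertex $z$ is \emph{branching} if there are two distinct closed paths at $z$ of the same length.
\end{defn}

Fix a vertex $x$ that can be reached from a branching vertex $z$, and a path $d$ from $z$ to $x$. Two distinct closed paths of length $p$ give $2^j$ closed paths of length $jp$. Taking $2^j>jp$, we find an integer $q$ and $q+1$ distinct closed paths
\[
a_0,a_1,\dots,a_q
\]
at $z$, each of length $q$. A \emph{word} will now mean a nonempty product of these paths. For $m\ge1$, write $m=jq+i$ with $j\ge0$ and $1\le i\le q$, and put
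\[
\sigma_m=a_ia_0^j .
\]
Then $m\le|\sigma_m|<m+q$. Reading blocks of length $q$ from the right shows that the cones $[\sigma_m]$ are mutually orthogonal.

A vector has \emph{order at least $k$} if it is supported on paths of length at least $k$. In the next lemma we regard $\cH\otimes\ell^2$ as a space of series with coefficients in $\ell^2$.

\begin{lem}\label{lem:copy}
Let $k,N\ge0$ and let $u$ be a word with $|u|\le k+N$. Let $\xi\in P_x\cH\otimes\ell^2$ have order at least $k$, and let $\eta\in\cH\otimes\ell^2$. There are $\xi',\eta'\in[u]$, with $\xi'\in P_x\cH$ of order at least $k$, such that
\[
\langle A\xi',\eta'\rangle=\langle(A\otimes I)\xi,\eta\rangle\quad(A\in\fL),\qquad
\|\xi'\|\|\eta'\|\le\Lambda^{2(N+q+|d|)}\|\xi\|\|\eta\|.
\]
\end{lem}

\begin{proof}
Let $\xi_l$ be the part of $\xi$ supported on paths of length $l$, and let $\langle\cdot,\cdot\rangle_0$ be the unweighted inner product. Because the weight is radial, the two inner products give the same notion of orthogonality for homogeneous vectors. In what follows $w,w'$ have source~$x$.

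For $l=k,k+1,\dots$ in turn, let $\zeta_l$ be the component of $\xi_l$ orthogonal to all $w\zeta_j$ with $j<l$ and $|w|=l-j$. Each $w\zeta_j$ either lies in $P_x\cH\otimes\ell^2$ or is orthogonal to it, so $\zeta_l\in P_x\cH\otimes\ell^2$. Discard the $\zeta_l$ that vanish and normalize the rest in the unweighted norm.

Suppose that $j\le l$ and $|w|+l=|w'|+j$. Then $\langle w\zeta_l,w'\zeta_j\rangle_0$ vanishes unless $w'=ww''$, in which case it equals $\langle\zeta_l,w''\zeta_j\rangle_0$. It follows that the vectors $w\zeta_l$ are mutually orthogonal, with $\|w\zeta_l\|=\beta_{|w|+l}$. Their closed span $M$ is invariant for $\fL\otimes I$ and contains~$\xi$.

For $l\geq k$, put
\[
v_l=d\,\sigma_{l-|u|+N+1}\,u .
\]
These paths have range $x$, their cones are mutually orthogonal and lie in $[u]$, and $l\le|v_l|\le l+N+q+|d|$. Hence $V(w\zeta_l)=wv_l$ defines an isomorphism of $M$ onto a closed subspace of $[u]$, with
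\[
\|V\|,\ \|V^{-1}\|\le\Lambda^{N+q+|d|}.
\]
It intertwines $L_v\otimes I$ with $L_v$ for all $v$, and hence $A\otimes I$ with $A$ for all $A\in\fL$, by Lemma~\ref{lem:fourier}. Take $\xi'=V\xi$ and $\eta'=(V^{-1})^*P_M\eta$.
\end{proof}

We call $(\xi',\eta')$ a \emph{copy} of $(\xi,\eta)$ in $[u]$. Let $\cD_x$ be the space of vectors in $P_x\cH$ of order at least $q$, and call a pair \emph{deep} if its first vector lies in $\cD_x$.

\begin{lem}\label{lem:consistent}
If two deep pairs have the same functional, and $S$ is the sum of their sizes, then their values differ by at most $C\delta S$.
\end{lem}

\begin{proof}
Changing one sign, we may assume that the two functionals add to zero, and we must bound the sum of the values. Let $M_0=[a_0]$, and let $M_1$ be the closed span of the paths of length at least $q$ outside $M_0$. These are orthogonal invariant subspaces.

Replace each pair $(\xi,\eta)$ by the two deep pairs $(P_{M_j}\xi,P_{M_j}\eta)$, $j=0,1$. The omitted pairs $(P_{M_j}\xi,\eta-P_{M_j}\eta)$ have functional zero. So the total functional is still zero, and the total value changes by at most $2\delta S$.

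Now use Lemma~\ref{lem:copy} with $k=N=q$. Copy the two pairs in $M_0$ into $[a_0a_1]$ and $[a_1a_1]$, which lie in $M_1$. Copy the two pairs in $M_1$ into $[a_0a_0]$ and $[a_1a_0]$, which lie in $M_0$. Each pair and its copy lie in orthogonal invariant subspaces, so by Lemma~\ref{lem:sum}, after a change of sign, their values differ by at most $C\delta S$. The four copies lie in mutually orthogonal cones and have total functional zero. By the same lemma, their total value has modulus at most $C\delta S$.
\end{proof}

\begin{prop}\label{prop:deep}
A finite family of deep pairs with size $S$ and functional zero has value of modulus at most $C\delta S$.
\end{prop}

\begin{proof}
We first describe an operation on families. Suppose that $\xi_i\in\cD_x$ has order at least $k_i\ge q$, and that there are words $u_i$ with mutually orthogonal cones and $|u_i|\le k_i+q$. Copy $(\xi_i,\eta_i)$ into $[u_i]$, and apply Lemma~\ref{lem:sum} to the copies. We say that the family has been \emph{merged}. The result is one deep pair with the same functional, whose first vector has order at least $\min k_i$. The size is multiplied by at most $C$. By Lemmas~\ref{lem:sum} and~\ref{lem:consistent}, the value changes by at most $C\delta$ times the original size. It therefore suffices to reduce the given family to a single pair in a number of rounds of merging that depends only on~$G$.

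Let the given family be $(\xi_i,\eta_i)_{i=1}^n$, scaled so that $\|\xi_i\|=\|\eta_i\|$. Let $\Phi,\Psi\colon\bC^n\to\cH$ send the $i$th standard basis vector to $\xi_i$ and $\eta_i$ respectively. For any orthonormal basis $(f_i)$ of $\bC^n$ and any $Y\in\cB(\cH)$,
\[
\sum_i\langle Y\Phi f_i,\Psi f_i\rangle=\operatorname{tr}(\Psi^*Y\Phi)=\sum_i\langle Y\xi_i,\eta_i\rangle .
\]
Thus the family $(\Phi f_i,\Psi f_i)$ has the same value and functional as the given one. Its size is at most the product of the Hilbert--Schmidt norms of $\Phi$ and $\Psi$, which is~$S$.

Let $F_k$ be the space of $f\in\bC^n$ such that $\Phi f$ has order at least $k$. Then $\bC^n=F_q\supseteq F_{q+1}\supseteq\cdots$, and $\dim(F_k\ominus F_{k+1})\le|E(G)|^k$. Choose the basis to be adapted to this chain, and discard the pairs with $\Phi f_i=0$. The family now falls into finitely many groups, indexed by $k\ge q$. The $k$th group has at most $|E(G)|^k$ pairs, whose first vectors have order at least~$k$.

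Let $j=\lfloor k/q\rfloor$. The $2^j$ words of length $jq$ in $a_0,a_1$ have orthogonal cones, so any $2^j$ or fewer pairs of the $k$th group can be merged, and the resulting first vector again has order at least $k$. Since $k\le2jq$, we have $|E(G)|^k\le2^{jR}$, where $R=\lceil2q\log_2|E(G)|\rceil$. After $R$ rounds, each group has therefore become a single pair. One further round, using the word $\sigma_k$ for the $k$th group, merges these into one.
\end{proof}

We can now prove the distance estimate.

\begin{thm}\label{thm:distance}
Let $G$ be a finite graph in which every cycle can be reached from a branching vertex, and let $\lambda$ be radial with $\Lambda^{-1}\le\mu_k\le\Lambda$. There is a constant $C$, depending only on $G$ and $\Lambda$, such that
\[
\dist(X,\cS)\le C\,\delta_\cS(X)
\]
for every weak*-closed subspace $\cS\subseteq\fL(G,\lambda)$ and every $X\in\cB(\cH)$. Moreover, each weak*-continuous functional $\varphi$ on $\fL(G,\lambda)$ is the functional of a single pair of size at most $C\|\varphi\|$.
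\end{thm}

\begin{proof}
Call a vertex \emph{finite} if it is the range of only finitely many paths. Any other vertex can be reached from a cycle, and hence from a branching vertex. We first treat $\cS=\fL$. It suffices to find, for each vertex $x$, an operator $A=AP_x\in\fL$ with $\|(X-A)P_x\|\le C\delta$.

Suppose that $x$ can be reached from a branching vertex. Give the algebraic tensor product $\cD_x\odot\overline\cH$ the projective norm, so that its dual is $\cB(\cD_x,\cH)$. By Proposition~\ref{prop:deep}, $X$ defines a functional of norm at most $C\delta$ on the tensors that annihilate $\fL$. By the Hahn--Banach theorem there is $Z\in\cB(\cD_x,\cH)$ which annihilates these tensors and satisfies $\|X|_{\cD_x}-Z\|\le C\delta$.

In particular $Z$ satisfies the relations~\eqref{eq:relations} for paths $v,v'\in\cD_x$. So there is a series $f$, supported on paths with source $x$, such that $Zv=fv$ for all paths $v\in\cD_x$. Only finitely many other paths have range $x$, and $fv\in\cH$ for these by~\eqref{eq:compare}. Left multiplication by $f$ is therefore a bounded operator $A=AP_x$, and $A\in\fL$ by Lemma~\ref{lem:fourier}. The operator $Y=X-A$ satisfies $\delta_\fL(Y)=\delta$ and $\|Y|_{\cD_x}\|\le C\delta$.

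It remains to estimate $h=Yv$ when $r(v)=x$ and $|v|<q$. Let $\kappa=\Lambda^{q+|d|}$, and for $j=0,1$ put
\[
v_j=da_j\in\cD_x,\qquad \xi_j=v-5\kappa v_j .
\]
For any polynomial $p$ in the paths, \eqref{eq:compare} gives
\[
5\|pv\|\le\|5\kappa pv_j\|\le\|p\xi_j\|+\|pv\|.
\]
Hence $\dist(g,[v_j])\le\frac14\|g\|$ for all $g\in[\xi_j]$. Also
\[
\dist(h,[\xi_j])\le\delta\|\xi_j\|+5\kappa\|Yv_j\|\le C\delta .
\]
Taking $g$ to be the projection of $h$ onto $[\xi_j]$, we get $\dist(h,[v_j])\le C\delta+\frac14\|h\|$. Since $[v_0]\perp[v_1]$,
\[
\|h\|\le\dist(h,[v_0])+\dist(h,[v_1])\le2C\delta+\tfrac12\|h\|,
\]
which is the required estimate.

Now suppose that $x$ is finite. Let $Q$ be the projection onto $[x]$, and let $A$ be left multiplication by $QXx$. As before $A=AP_x\in\fL$, and $Y=X-A$ satisfies $\|Yx\|\le\delta$. Let $v\ne x$ have range $x$. There is no closed path at $x$, so $[v]\perp[x]$, and therefore
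\[
\|QY(x+v)\|\le\|Yx\|+\dist(Yv,[v])\le C\delta .
\]
The vector $Y(x+v)$ is within $C\delta$ of $[x+v]$, and by~\eqref{eq:compare} we have $\|g\|\le C\|Qg\|$ on that subspace. Hence $\|Y(x+v)\|\le C\delta$, and so $\|Yv\|\le C\delta$. This proves the estimate for $\cS=\fL$.

Next let $\varphi$ be weak*-continuous. Write $\varphi(A)=\langle(A\otimes I)\xi,\eta\rangle$ with $\xi,\eta\in\cH\otimes\ell^2$ and $\|\xi\|\|\eta\|\le2\|\varphi\|$. For each vertex $x$ that is not finite, choose a word $u_x$ in the closed paths attached to $x$, so that the $u_x$ are distinct and have a common length $N$. This is possible for some $N$ depending only on $G$. By Lemma~\ref{lem:copy} with $k=0$, the map $A\mapsto\varphi(AP_x)$ is the functional of a pair in $[u_x]$ of size at most $C\|\varphi\|$.

If $y$ is a finite vertex, then $|\varphi(AP_y)|\le C\|\varphi\|\|Ay\|$ by~\eqref{eq:compare}. So $A\mapsto\varphi(AP_y)$ is the functional of a pair $(y,\eta_y)$ in $[y]$ of size at most $C\|\varphi\|$. All the cones $[u_x]$ and $[y]$ are mutually orthogonal, since $s(u_x)$ is not a finite vertex. Lemma~\ref{lem:sum} now gives the last assertion of the theorem.

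The passage to subspaces is the argument of Kraus and Larson~\cite{krauslarson}. Applying the last assertion to the functionals that annihilate $\cS$ gives $\dist(A,\cS)\le C\delta_\cS(A)$ for $A\in\fL$. Given $X$, choose $A\in\fL$ with $\|X-A\|\le C\delta_\fL(X)\le C\delta_\cS(X)$. Then
\[
\dist(X,\cS)\le\|X-A\|+C\big(\delta_\cS(X)+\|X-A\|\big),
\]
and the proof is complete.
\end{proof}

\begin{rem}
For the single vertex graph with $2\le n<\infty$ loops and constant weights, this recovers the distance and factorization theorems of Davidson and Pitts~\cite{davidsonpitts}, apart from their constants. The vectors $\zeta_l$ in Lemma~\ref{lem:copy} come from a graded version of the Wold decomposition for isometries with orthogonal ranges~\cite{popescu}. The grading is what makes them wandering vectors for all radial weights at once.
\end{rem}

\section{Hyperreflexivity and Path Growth}

To prove the converse of Theorem~\ref{thm:distance}, we construct a unilateral shift for which no finite multiplicity is enough. We begin with an approximation lemma on a torus.

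Fix $L\ge1$ and let $z,z_1,\dots,z_L$ be the coordinates on $\bT^{L+1}$. The polynomial
\[
\psi=(2L)^{-L/2}\prod_{l=1}^L(1+z_l+\dots+z_l^{2L-1})
\]
satisfies $\|\psi\|_2=1$ and $\|z_l\psi-\psi\|_2=L^{-1/2}$. For $\epsilon>0$ and a $\bC^m$-valued function $u$ of $z$ alone, let $\|u\|_\epsilon^2=\sum_{j\in\mathbb Z}4^{\epsilon|j|}|\hat u(j)|^2$.

\begin{lem}\label{lem:torus}
Given $L$ and $\epsilon$, there is a finite set $\mathcal G$ of $L$-tuples of trigonometric polynomials on $\bT^{L+1}$ with the following property. If $m\le L$ and $u_l,v_l\in L^2(\bT;\bC^m)$ satisfy $\sum_l(\|u_l\|_\epsilon^2+\|v_l\|_\epsilon^2)\le1$, then for some $(g_l)\in\mathcal G$,
\begin{equation}\label{eq:torus}
\Big\|\psi\sum_{l=1}^Lu_l(z)-\sum_{l=1}^Lg_l\cdot\big(u_l(z)+z_lv_l(z)\big)\Big\|_2<\sqrt m+1 .
\end{equation}
\end{lem}

\begin{proof}
For each $m$, the admissible $(u_l,v_l)$ form a compact set in the $L^2$ norm, and for fixed $(g_l)$ the condition~\eqref{eq:torus} is open. So it suffices to find $(g_l)$ for one given choice of $(u_l,v_l)$.

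Put $w_l=u_l+z_lv_l$, and at each point of the torus let $W_l\subseteq\bC^m$ be the span of the $w_i$ with $i\ne l$. Neither $u_l$ nor $W_l$ depends on $z_l$. If $u_l\notin W_l$, then $w_l\in W_l$ for at most one value of $z_l$. By Fubini's theorem, almost everywhere we have either $u_l\in W_l$ or $w_l\notin W_l$. The vectors $w_l$ for which the second alternative holds are linearly independent. So at almost every point, all but at most $m$ of the $u_l$ lie in the span of $w_1,\dots,w_L$.

Let $F\in L^2(\bT^{L+1};\bC^m)$ be a unit vector orthogonal to all sums $\sum g_lw_l$. Then $F$ is orthogonal to each $w_l$ pointwise almost everywhere, and hence
\[
\Big|\Big\langle\sum_lu_l,F\Big\rangle_{\bC^m}\Big|\le\sqrt m\,\Big(\sum_l|u_l|^2\Big)^{1/2}|F|\quad\text{a.e.}
\]
Since $\psi$ does not depend on $z$, this gives $|\langle\psi\sum u_l,F\rangle|\le\sqrt m$. Thus $\psi\sum u_l$ is within $\sqrt m$ of the closure of the sums $\sum g_lw_l$.
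\end{proof}

Write $T^{(m)}$ for the direct sum of $m$ copies of $T$, and $\mathcal W(T)$ for the unital WOT-closed algebra generated by~$T$.

\begin{thm}\label{thm:shift}
There is a unilateral weighted shift $T$, whose weights lie in $[\frac12,2]$ and tend to $1$, such that $\mathcal W(T^{(m)})$ is not hyperreflexive for any $m\ge1$.
\end{thm}

\begin{proof}
We take $T$ to be multiplication by $z$ on $H^2(\beta)$, where $\beta_k=2^{b(k)}$ and $b=\sum_{L\ge1}b_L$. The functions $b_L$ will be supported in successive separated finite intervals, with $|b_L(k+1)-b_L(k)|\le\epsilon_L$, where $\epsilon_1=1$ and $\epsilon_L$ decreases to~$0$.

Suppose that $\epsilon=\epsilon_L$ has been chosen, and that $b_1+\dots+b_{L-1}$ is supported in $[0,J]$ and bounded in modulus by $D'$. Take $\mathcal G$ from Lemma~\ref{lem:torus}. Let $B$ be an integer bounding the moduli of all exponents in $\psi$ and $\mathcal G$, and also the sum of the moduli of all coefficients in each tuple of $\mathcal G$. Choose a positive integer $h$ so that $D=\epsilon h$ satisfies
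\begin{equation}\label{eq:depth}
B\,2^{2D'+1-D}\le1 .
\end{equation}
Put $K=2(h+B)+3$ and $R=K^{L+1}$, and let $g\mapsto\tilde g$ denote the substitution $z_l=z^{K^l}$. On trigonometric polynomials whose exponents have modulus at most $h+B+1$, this substitution preserves the $L^2$ norm and produces exponents in $[-R,R]$.

Let $p_l=J+10Rl$ for $1\le l\le L$, and let $n_0=J+10R(L+1)$. Let $V_l$ be the set of integers within $h$ of $p_l$ or of $p_l+K^l$. Define
\[
b_L(p_l+j)=b_L(p_l+K^l+j)=-D+\epsilon|j|\qquad(|j|\le h).
\]
Let $b_L=D$ on $[n_0-R,n_0+R]$, falling linearly to $0$ over the next $h$ places on each side, and let $b_L=0$ elsewhere. Finally put $\epsilon_{L+1}=1/(n_0+R)$. This completes the definition of $\beta$.

Fix $L$ and keep the above notation. For $\xi=\sum\xi_kz^k\in H^2(\beta)$ put
\[
u_l=2^{-D}\sum_{|j|\le h}\xi_{p_l+j}z^j,\qquad v_l=2^{-D}\sum_{|j|\le h}\xi_{p_l+K^l+j}z^j,
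\]
so that $\sum_l(\|u_l\|_\epsilon^2+\|v_l\|_\epsilon^2)\le\|\xi\|^2$. For a Laurent polynomial $g$ with exponents in $[-R,R]$, put $\iota g=2^{-D}z^{n_0}g$, so that $\|\iota g\|=\|g\|_2$. Define a finite rank operator by
\[
X\xi=\iota\Big(\tilde\psi\sum_lu_l\Big).
\]

We first show that $X$ is far from $\mathcal W(T)$. The vectors $\tau_l=2^Dz^{p_l}$ and $\tau_l'=2^Dz^{p_l+K^l}$ are orthonormal, with $X\tau_l=\iota\tilde\psi$ and $X\tau_l'=0$. The functional
\[
\varphi(Y)=\sum_{l=1}^L\Big(\langle Y\tau_l,\iota\tilde\psi\rangle-\langle Y\tau_l',\iota(z^{K^l}\tilde\psi)\rangle\Big)
\]
annihilates every power of $T$, and $\varphi(X)=L$. Also
\[
\|\varphi\|\le\Big\|\sum\tau_l\Big\|+\Big\|\sum\tau_l'\Big\|+\sum\|z_l\psi-\psi\|_2=3\sqrt L .
\]
Hence $\dist(X,\mathcal W(T))\ge\sqrt L/3$.

Now let $m\le L$ and let $\xi$ be a unit vector in $H^2(\beta)\otimes\bC^m$. Define $u_l,v_l$ by the same formulae, choose $(g_l)\in\mathcal G$ satisfying~\eqref{eq:torus}, and consider the polynomials
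\[
f_l=2^{-2D}z^{n_0-p_l}\tilde g_l .
\]
If $\xi^l$ is the part of $\xi$ supported on $V_l$, then $f_l\xi^l=\iota(\tilde g_l\cdot(u_l+z^{K^l}v_l))$. So~\eqref{eq:torus} says that
\[
\Big\|X^{(m)}\xi-\sum_lf_l\xi^l\Big\|<\sqrt m+1 .
\]

To estimate $f_l(\xi-\xi^l)$, let $z^n$ be a monomial occurring in $f_l$, so that $|n-(n_0-p_l)|\le R$, and let $k\notin V_l$. If $k$ lies in no $V_i$, then $b_L(k)\ge0$. If $k\in V_i$ with $i\ne l$, then $|k+n-n_0|\ge8R$, so $b_L(k+n)\le0$. In both cases $b_L(k+n)-b_L(k)\le D$. The earlier blocks contribute at most $2D'$ to $b(k+n)-b(k)$, and the later ones at most $n\epsilon_{L+1}\le1$. Thus $\beta_{k+n}/\beta_k\le2^{D+2D'+1}$, and by~\eqref{eq:depth},
\[
\sum_l\|f_l(\xi-\xi^l)\|\le B\,2^{-2D}\,2^{D+2D'+1}\le1 .
\]

With $\cS=\mathcal W(T^{(m)})=\{A^{(m)}:A\in\mathcal W(T)\}$, we have shown that $\delta_\cS(X^{(m)})\le\sqrt m+2$ and $\dist(X^{(m)},\cS)\ge\sqrt L/3$. Since $L\geq m$ is arbitrary, $\cS$ is not hyperreflexive.
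\end{proof}

Combining this with Theorem~\ref{thm:distance} gives the main result.

\begin{thm}\label{thm:main}
For a finite directed graph $G$, the following are equivalent.
\begin{enumerate}
\item The algebra $\fL(G,\lambda)$ is hyperreflexive for every radial weight $\lambda$ that is bounded below.
\item For every such weight, all weak*-closed subspaces of $\fL(G,\lambda)$ are hyperreflexive.
\item Every cycle of $G$ can be reached from a branching vertex.
\item For each vertex $x$, the number of paths with range $x$ and length at most $k$ is either bounded or grows exponentially in~$k$.
\end{enumerate}
\end{thm}

\begin{proof}
Theorem~\ref{thm:distance} gives (3)$\Rightarrow$(2), and (2)$\Rightarrow$(1) is trivial. Under (3), every vertex is finite or can be reached from a branching vertex, which gives~(4). We suppose that (3) fails, and show that (1) and (4) fail.

Take a cycle that cannot be reached from a branching vertex. Consider the strongly connected components which contain a cycle and from which the given cycle can be reached. Choose one that cannot be reached from any of the others. It contains no branching vertex. If one of its vertices received two edges from within the component, then these could be completed to two closed paths, and suitable powers of these would be distinct and of equal length. So the component consists of a single cycle $c$, which we base at a vertex~$x$.

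No other cycle leads to $x$. Hence only finitely many paths $v_1,\dots,v_m$ with range $x$ are not of the form $cv$, and every path with range $x$ is uniquely $c^jv_i$. The growth at $x$ is therefore linear, and (4) fails.

Let $T$ and $\beta$ be as in Theorem~\ref{thm:shift}, and put $\alpha(v)=\beta_{\lfloor|v|/|c|\rfloor}$. This weight is radial and bounded below. The map sending $c^jv_i$ to $z^j$ in the $i$th summand is an isomorphism of $P_x\cH$ onto $H^2(\beta)\otimes\bC^m$. It carries the algebra $\cS=P_x\fL P_x$, which is generated by $P_x$ and $L_c$, onto $\mathcal W(T^{(m)})$. Hyperreflexivity is preserved by similarity, so $\cS$ is not hyperreflexive on $P_x\cH$. For $X=P_xXP_x$ we have $\dist(X,\fL)=\dist(X,\cS)$ and $\delta_\fL(X)\le\delta_\cS(X)$. Hence $\fL$ is not hyperreflexive.
\end{proof}

The following examples illustrate the roles of the hypotheses.

\begin{exa}\label{exa:dirichlet}
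Let $\beta_k=(1+k)^s$, so that $s=-\frac12,0,\frac12$ give the Bergman, Hardy and Dirichlet weights. On a single vertex with $2\le n<\infty$ loops, $\fL$ is hyperreflexive for every real $s$. We claim that for one loop and $s>0$ it is not, although it is reflexive.

Let $X_m\xi=\hat\xi(0)z^m/\beta_m$. If $A\in\fL$ has $m$th Taylor coefficient $a$, then testing on $1$ and $z$ gives
\[
\|X_m-A\|\ge\max\{|1-a\beta_m|,\ |a|\beta_m/\beta_1\}\ge1/(1+\beta_1).
\]
It is therefore enough to show that $\delta_\fL(X_m)\to0$. If not, there are $\epsilon>0$ and, along a subsequence, unit vectors $\xi_m$ with $|\hat\xi_m(0)|\ge\epsilon$ and $\dist(z^m/\beta_m,[\xi_m])\ge\epsilon$. The inclusion of $H^2(\beta)$ in $H^2$ is compact, so we may assume that $\xi_m\to\xi\ne0$ in $H^2$. Since $\xi\ne0$ almost everywhere on $\bT$, there is a trigonometric polynomial $p$ with $2^s\|1-p\xi\|_2<\epsilon$.

Put $g_m=1-p\xi_m$. The sums $\sum_j|j|^{2s}|\hat g_m(j)|^2$ are bounded. For large $m$ the function $z^mp$ is a polynomial, so
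\begin{align*}
\epsilon^2\le\frac{\|z^mg_m\|^2}{\beta_m^2}
&=\sum_j\Big(1+\frac j{m+1}\Big)^{2s}|\hat g_m(j)|^2\\
&\le4^s\|g_m\|_2^2+\frac{4^s}{(m+1)^{2s}}\sum_j|j|^{2s}|\hat g_m(j)|^2 .
\end{align*}
The right side tends to $4^s\|1-p\xi\|_2^2<\epsilon^2$, a contradiction.
\end{exa}

\begin{exa}
Radiality cannot be dropped from Theorem~\ref{thm:distance}. Let $G$ have one vertex and two loops $e,f$, and let $s>0$. Write each path as $we^j$, where $e$ is not a right factor of $w$, and put $\alpha(we^j)=2^{-|w|}(1+j)^s$. The edge weights are bounded above and below, so $\fL$ is reflexive.

Identify the closed span of the powers of $e$ with the space of Example~\ref{exa:dirichlet}, and let $X_m$ vanish on its complement. The lower bound for $\dist(X_m,\fL)$ is unchanged. On the complement $L_e^k$ has norm $2^{-k}$, so the polynomials $z^mp$, evaluated at $L_e$, tend to zero there in norm. The preceding argument, applied to the part of $\xi_m$ supported on the powers of $e$, again gives $\delta_\fL(X_m)\to0$.
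\end{exa}

For monotone weights on a free semigroup the picture is complete.

\begin{cor}
Let $G$ have one vertex and $n$ loops, where $2\le n<\infty$, and let $\lambda$ be radial with $(\mu_k)$ monotone. Then the following are equivalent: $\fL(G,\lambda)$ is reflexive; $\fL(G,\lambda)$ is hyperreflexive; $\lim_k\mu_k>0$.
\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:distance} if the limit is positive, and Theorem~\ref{thm:monotone} if it is zero.
\end{proof}

\begin{rem}
We have not described, in terms of an arbitrary weight, when $\fL(G,\lambda)$ is reflexive for a graph with a loop source; for a single loop this is the classical question for weighted shifts~\cite{shields}. It would also be interesting to characterize hyperreflexivity for radial weights on a free semigroup that are neither monotone nor bounded below.
\end{rem}

\end{document}
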